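\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\M}{{\rm M}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\W}{{\rm W}}
\newcommand{\F}{\mathcal F}
\newcommand{\Meas}{\mathscr M}
\newcommand{\Conv}{{\rm Conv}}
\newcommand{\DC}{{\rm DC}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\LIP}{{\rm LIP}}
\newcommand{\Ba}{{\sf Bar}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Cat}[1]{{\rm CAT}(#1)}
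\newcommand{\fr}{\hfill$\blacksquare$}

\title[Lipschitz-free spaces over $\Cat0$ spaces]{Lipschitz-free spaces over $\Cat0$ spaces are 1-complemented in their biduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Lipschitz-free space over any $\Cat0$ space is the range of a norm-one projection defined on its bidual. Neither local compactness nor separability is assumed. This is a nonlinear extension of the recent theorem of C\'uth and Kalenda on the free space over $\ell_2$. The statement fails for $\Cat\kappa$ spaces as soon as $\kappa>0$.

The proof sends derivations, defined over a compactification of the space, to sections of a bundle with Hilbert fibres, where an orthogonal projection is available. The fibres are obtained by differentiating barycenters with respect to convex perturbations.
\end{abstract}

\maketitle
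\tableofcontents

\section{Introduction}

Let $(\M,\sfd)$ be a metric space with a base point $o$, and let $\Lip_0(\M)$ be the Banach space of real Lipschitz functions vanishing at $o$, normed by the Lipschitz constant. The \emph{Lipschitz-free space} $\F(\M)$ is the closed linear span of the point evaluations in $\Lip_0(\M)^*$. Its norm is the optimal transport cost of Kantorovich and Rubinstein, and its dual is $\Lip_0(\M)$. General references are \cite{GK,Weaver}.

A Banach space is \emph{$\lambda$-complemented in its bidual} if it is the range of a linear projection of norm at most $\lambda$ defined on the bidual. Such a projection replaces weak compactness: it assigns to bounded nets a generalized limit which lies in the space itself. The space $\F(\R)=L^1(\R)$ has this property with $\lambda=1$, whereas $\F(c_0)$ has it for no $\lambda$, because it contains a complemented copy of $c_0$ \cite{GK}. The following open problem is recorded in \cite{AP}:
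\begin{equation}\label{eq:problem}
\text{for which metric spaces $\M$ is $\F(\M)$ complemented in its bidual?}
\end{equation}
For linear spaces the answer has been found only recently. C\'uth, Kalenda and Kaplick\'y \cite{CKK} treated finite-dimensional normed spaces and asked about $\ell_2$; the case of $\ell_1$ is \cite[Problem 16]{GLZ}. C\'uth and Kalenda \cite{CK} then proved that the free space over a separable Banach space is complemented in its bidual exactly when the space is isomorphic to a Hilbert space, and that $\F(\ell_2)$ is 1-complemented.

\bigskip

Thus in the linear world \eqref{eq:problem} detects Hilbert geometry. Among the standard nonlinear counterparts of Hilbert spaces are the $\Cat0$ spaces, that is, the geodesic spaces $(\Y,\sfd)$ in which
\begin{equation}\label{eq:cat0}
\sfd^2(x,\gamma_t)\leq(1-t)\sfd^2(x,\gamma_0)+t\,\sfd^2(x,\gamma_1)-t(1-t)\sfd^2(\gamma_0,\gamma_1)
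\end{equation}
for all points $x$, all geodesics $\gamma:[0,1]\to\Y$ and all $t\in[0,1]$. These spaces can branch everywhere and be infinite-dimensional, and in general they have no translations, no non-constant affine functions and no useful class of $C^1$ functions. Nevertheless, Di Marino, Gigli, Pasqualetto and Soultanis \cite{DGPS} discovered that their derivations with divergence obey the parallelogram law, for every reference measure. We use the idea behind that discovery to solve \eqref{eq:problem} for the whole class.

\begin{theorem}[Free spaces over $\Cat0$ spaces]\label{main}
Let $(\Y,\sfd)$ be a $\Cat0$ space. Then $\F(\Y)$ is $1$-complemented in its bidual.
\end{theorem}

A few comments are in order.
\begin{itemize}
\item[i)] Theorem \ref{main} was known for $\R$-trees, whose free spaces are $L^1$-spaces \cite{Godard}, for Euclidean spaces \cite{CKK} and for $\ell_2$ \cite{CK}. For real hyperbolic $n$-space, complementation with some constant follows from the isomorphism with $\F(\R^n)$ found in \cite{Gartland}. Other positive answers to \eqref{eq:problem} concern proper spaces which are purely 1-unrectifiable \cite{AGPP}, or geodesic with locally finite $\mathcal H^1$-measure \cite{BGL2}.

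\item[ii)] There is no hypothesis on dimension, local compactness, separability or extendability of geodesics. The theorem covers all Hadamard manifolds and Euclidean buildings, all $\Cat0$ cube complexes, the infinite-dimensional hyperbolic space, and the spaces of $L^2$ maps with values in any of these.

\item[iii)] The $\Cat0$ condition cannot be weakened to Busemann convexity or to uniform convexity: by \cite{CK}, the conclusion fails for $\ell_p$ when $1<p<\infty$, $p\neq2$. Nor can the projection be required to be an $L$-projection, already for $\R^2$ \cite{BGL1}.

\item[iv)] The curvature bound is sharp and has to be global. For each $\kappa>0$ we give an elementary complete $\Cat\kappa$ space, which is also locally $\Cat0$, for which all projections have norm at least $2$. From the recent preprint \cite{OAI} we deduce an example with no bounded projection at all. See Section \ref{se:positive}.

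\item[v)] We do not solve \eqref{eq:problem} for arbitrary metric spaces. What is determined here is for which $\kappa$ the answer is positive on all $\Cat\kappa$ spaces: exactly for $\kappa\leq0$.
\end{itemize}

\bigskip

We now outline the argument. In \cite{DGPS} a derivation with divergence is written as a superposition of curves. The superposition is disintegrated over the space, and the velocities seen at a point are replaced by their barycenter in the tangent cone. In this way an abstract derivation becomes a section of a concrete bundle, and the $\Cat0$ inequality supplies a scalar product.

An element of $\F(\Y)^{**}$ is also a superposition, namely of limits of difference quotients. Its infinitesimal part is a derivation. If this derivation were a section of a Hilbert bundle, we could project it orthogonally on the directions along which Lipschitz functions can be differentiated. In $\R^n$ this step is carried out in \cite{CKK}, with tangent spaces to a measure in the spirit of \cite{BBS}.

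Tangent cones cannot serve as fibres for this purpose, for two reasons. Our derivations need not come from curves. Moreover, if $\Y$ is not proper they may sit over \emph{ideal points} $\xi$, that is, limits of bounded nets in a compactification. We build different fibres as follows.
\begin{itemize}
\item[(1)] For a convex Lipschitz function $\varphi$, let $\Ba(\xi,\varphi)\in\Y$ minimize $\frac12\sfd^2(\xi,\cdot)+\varphi$. The minimal value is concave in $\varphi$. Minus its Hessian, mollified along finitely many directions, is a non-negative quadratic form on differences of convex functions. This form defines the fibre over $\xi$.
\item[(2)] The variance inequality and Reshetnyak's quadruple inequality show that both $1$-Lipschitz functions and infinitesimal difference quotients give vectors of length at most one in the fibre (Lemma \ref{le:form}). Taking fibrewise barycenters as in \cite{DGPS}, we turn derivations into sections.
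\item[(3)] An integration by parts (Propositions \ref{prop:ibp} and \ref{prop:cycles}) shows that the result of the orthogonal projection does not depend on the superposition we started from.
\end{itemize}
The maps $\varphi\mapsto\Ba(\xi,\varphi)$ are relatives of Kleiner's barycentric simplices \cite{Kleiner}. Reading the quadruple inequality as a Cauchy--Schwarz inequality is the point of view of Berg and Nikolaev \cite{BN}.

\bigskip

The proof gives more than Theorem \ref{main}. Call a subset $\M$ of a complete $\Cat0$ space \emph{$\Delta$-closed} if, for every ultrafilter $\mathcal U$ on a bounded subset of $\M$, the minimizer of $q\mapsto\lim_{x,\mathcal U}\sfd^2(x,q)$ belongs to $\M$; the name refers to $\Delta$-convergence \cite{KiP}. Examples are closed convex sets, finite unions of these, proper subsets, and weakly closed subsets of Hilbert spaces. Here and below, `proper' means that closed balls are compact.

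\begin{theorem}\label{main2}
Let $\M$ be a non-empty $\Delta$-closed subset of a complete $\Cat0$ space. Then $\F(\M)$ is $1$-complemented in its bidual.
\end{theorem}

Theorems \ref{main} and \ref{main2} are proved in Section \ref{se:general}. There we also deduce that the free space over an arbitrary subset of a $\Cat0$ space contains no copy of $c_0$, and we give an application to Lipschitz extension.

\section{$\Cat0$ spaces and barycenters of ideal points}

\subsection{Notation and basic properties}
Until the end of the proof of Theorem \ref{main2}, $(\Y,\sfd)$ is a complete $\Cat0$ space, $\M\subset\Y$ has at least two points, and $o\in\M$ is the base point of both. Geodesics have constant speed. We set $\M_R:=\{x\in\M:\sfd(x,o)\leq R\}$. The Lipschitz constant of $f$ is $\Lip(f)$, and $\LIP_b(\M)$ is the algebra of bounded Lipschitz functions on $\M$. We use without further mention that real Lipschitz functions extend from subsets with the same constant.

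Besides \eqref{eq:cat0} we need the \emph{quadruple inequality} \cite[Proposition 2.4]{Sturm}:
\begin{equation}\label{eq:quad}
\sfd^2(x,q)-\sfd^2(y,q)-\sfd^2(x,p)+\sfd^2(y,p)\leq2\,\sfd(x,y)\,\sfd(p,q)\qquad\forall x,y,p,q\in\Y.
\end{equation}
Let $\Conv$ be the cone of convex Lipschitz functions on $\Y$ vanishing at $o$. Let $\DC\subset\Lip_0(\Y)$ be its linear span, normed by the Lipschitz constant.

\subsection{Ideal points}
Let $\Z$ be the closure of the image of $\M$ under the evaluation map into the compact space
\[
\prod_{u\in\LIP_b(\M)}\big[-\|u\|_\infty,\|u\|_\infty\big].
\]
This is the Samuel compactification of $\M$. Each $u\in\LIP_b(\M)$ extends continuously to $\Z$, and the extensions are dense in $C(\Z)$ by the Stone--Weierstrass theorem.

Let $\Z_R$ be the closure of $\M_R$ in $\Z$. The elements of $\Z_b:=\bigcup_{R\in\N}\Z_R$ are called \emph{ideal points}. A Lipschitz function on $\M_R$ is the restriction of an element of $\LIP_b(\M)$, so it has a unique continuous extension to $\Z_R$. We denote the extension by the same symbol. This applies to $e_q:=\frac12\sfd^2(\cdot,q)$ for each $q\in\Y$, and we put
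\[
E_\xi(q):=e_q(\xi)\qquad\text{for }\xi\in\Z_b,\ q\in\Y.
\]
If $\xi\in\Z_R$, then $E_\xi$ is the pointwise limit of a net of functions $\frac12\sfd^2(x,\cdot)$ with $x\in\M_R$. Hence it is locally Lipschitz on $\Y$, it satisfies
\begin{equation}\label{eq:growth}
E_\xi(o)\leq\tfrac12R^2,\qquad E_\xi(q)\geq\tfrac12\big((\sfd(q,o)-R)^+\big)^2,
\end{equation}
and by \eqref{eq:cat0}, along every geodesic,
\begin{equation}\label{eq:1convex}
E_\xi(\gamma_t)\leq(1-t)E_\xi(\gamma_0)+tE_\xi(\gamma_1)-\tfrac12t(1-t)\sfd^2(\gamma_0,\gamma_1).
\end{equation}

\subsection{Barycenters}
The next lemma is the usual construction of barycenters, as in \cite[Section 4]{Sturm}.

\begin{lemma}[Barycenters and their stability]\label{le:bar}
Let $R>0$, $\xi\in\Z_R$ and $\varphi\in\Conv$.
\begin{itemize}
\item[i)] There is $R'$, depending only on $R$ and on an upper bound for $\Lip(\varphi)$, such that $\sfd(q,o)\leq R'$ whenever $(E_\xi+\varphi)(q)\leq E_\xi(o)$.
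\item[ii)] The function $E_\xi+\varphi$ has a unique minimizer $\Ba(\xi,\varphi)\in\Y$. Its minimal value $V(\xi,\varphi)$ satisfies the variance inequality
\begin{equation}\label{eq:variance}
(E_\xi+\varphi)(q)\geq V(\xi,\varphi)+\tfrac12\sfd^2\big(q,\Ba(\xi,\varphi)\big)\qquad\forall q\in\Y.
\end{equation}
\item[iii)] Let also $\xi'\in\Z_b$ and $\varphi'\in\Conv$. Put $b:=\Ba(\xi,\varphi)$, $b':=\Ba(\xi',\varphi')$ and $g:=(E_{\xi'}+\varphi')-(E_\xi+\varphi)$. Then
\begin{gather}
\sfd^2(b,b')\leq g(b)-g(b'),\qquad\text{hence}\qquad\sfd(b,b')\leq\Lip(g),\label{eq:stab}\\
g(b')\leq V(\xi',\varphi')-V(\xi,\varphi)\leq g(b).\label{eq:value}
\end{gather}
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:growth} and $\varphi(q)\geq-\Lip(\varphi)\sfd(q,o)$, item (i) holds and $E_\xi+\varphi$ is bounded from below. This function also satisfies \eqref{eq:1convex}. Taking $t=\frac12$ we see that minimizing sequences are Cauchy, so there is a unique minimizer. Taking $\gamma$ from the minimizer to $q$, dividing by $t$ and letting $t\downarrow0$, we get \eqref{eq:variance}.

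Adding \eqref{eq:variance} for $(\xi,\varphi,b')$ and for $(\xi',\varphi',b)$ gives \eqref{eq:stab}. The same two inequalities, with the squared distance dropped, give \eqref{eq:value}.
\end{proof}

We write $\Ba(\xi):=\Ba(\xi,0)$. Clearly $\Ba(x)=x$ for $x\in\M$.

\begin{remark}\label{rmk:delta}{\rm
The points of $\Z_R$ are the limits of the ultrafilters on $\M_R$. Therefore $\M$ is $\Delta$-closed if and only if $\Ba(\Z_b)\subset\M$.

This holds if $\M$ is closed and convex, because the nearest point projection on $\M$ does not increase $E_\xi$. It holds if $\M$ is proper, because then $\Z_b=\M$. It is stable under finite unions, because an ultrafilter on a finite union contains one of the sets. In a Hilbert space, $\Ba(\xi)$ is the weak limit of the ultrafilter.
\fr}\end{remark}

We do not know that $\Ba$ has any continuity property. The following substitute also takes care of non-separability; it is an analogue of Phillips' theorem on Radon measures for the weak topology.

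\begin{lemma}[Measurability of barycenters]\label{le:meas}
Let $\mu$ be a finite non-negative Radon measure on $\Z_R$ and let $\varphi\in\Conv$. Then there is a sequence $(q_j)\subset\Y$ with $q_1=o$ such that
\[
V_k(\xi):=\min_{j\leq k}(E_\xi+\varphi)(q_j)\ \downarrow\ V(\xi,\varphi)\qquad\text{for $\mu$-a.e.\ }\xi.
\]
For each such $\xi$, any choice of points realizing the minima $V_k(\xi)$ converges to $\Ba(\xi,\varphi)$. In particular, $\Ba(\cdot,\varphi)$ is the $\mu$-a.e.\ limit of a sequence of Borel maps with finitely many values.
\end{lemma}
\begin{proof}
For a finite set $F\subset\Y$ containing $o$, the function $V_F(\xi):=\min_F(E_\xi+\varphi)$ is continuous on $\Z_R$. These functions form a downward directed family, whose infimum is the bounded function $V(\cdot,\varphi)$. Since $\mu$ is Radon, $\int V(\cdot,\varphi)\,\d\mu=\inf_F\int V_F\,\d\mu$. Enumerate the union of a sequence of sets $F$ approaching this infimum. This gives the first claim, and the second follows from \eqref{eq:variance}. For the last one, select the minimizing $q_j$ with least index.
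\end{proof}

\section{Lipschitz-free spaces and derivations}

\subsection{The space $\F(\M)$}
We write $\delta(x)$ for the evaluation at $x$. The map $\delta:\M\to\F(\M)$ is an isometry, and $\F(\M)$ is isometrically a closed subspace of $\F(\Y)$.

\begin{lemma}[Differences of convex functions are norming]\label{le:norming}
The natural map $\F(\M)\to\DC^*$ is an isometric embedding.
\end{lemma}
\begin{proof}
The map has norm at most one, and it suffices to show that it preserves the norm of finitely supported elements. Let $u\in\Lip_0(\M)$ be $1$-Lipschitz and let $x_1=o,x_2,\ldots,x_k\in\M$. The functions $c_j:=u(x_j)+\sfd(x_j,\cdot)$ are convex on $\Y$. The function
\[
f:=\min_jc_j=\sum_jc_j-\max_j\sum_{i\neq j}c_i
\]
is $1$-Lipschitz, agrees with $u$ at every $x_j$, and belongs to $\DC$.
\end{proof}

From now on $\F(\M)$ is also regarded as a closed subspace of $\DC^*$.

\subsection{Superpositions of difference quotients}
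We use the representation of $\Lip_0(\M)^*$ due to de Leeuw \cite{dL}; see also \cite{Weaver}. Let $\widetilde\M:=\{(x,y)\in\M^2:x\neq y\}$, and let $\W$ be the compact space of ultrafilters on the set $\widetilde\M$. Thus $C(\W)=\ell^\infty(\widetilde\M)$.

The two coordinates extend to continuous maps $p_1,p_2:\W\to\Z$, and we write $\zeta_i:=p_i(\zeta)$. Let $\W_R$ be the compact open set of ultrafilters containing $\widetilde\M\cap\M_R^2$, and let $\W_b:=\bigcup_{R\in\N}\W_R$. The distance $\sfd(x,y)$ extends to a continuous function $\ell$ on $\W_b$. We split $\W_b$ into
\[
\W^0:=\{\zeta\in\W_b:\ell(\zeta)=0\}\qquad\text{and}\qquad\W^+:=\{\zeta\in\W_b:\ell(\zeta)>0\}.
\]
If $u$ is Lipschitz on $\M$ (resp.\ on $\M_R$), the difference quotient
\[
\Phi u(x,y):=\frac{u(x)-u(y)}{\sfd(x,y)}
\]
extends continuously to $\W$ (resp.\ to $\W_R$). For $u,w$ Lipschitz on $\M_R$ and $\zeta\in\W_R$ we have by continuity
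\begin{align}
u(\zeta_1)-u(\zeta_2)&=\ell(\zeta)\,\Phi u(\zeta),\label{eq:incr}\\
\Phi(wu)(\zeta)&=w(\zeta_1)\,\Phi u(\zeta)+u(\zeta_2)\,\Phi w(\zeta).\label{eq:leibniz}
\end{align}
In particular $\zeta_1=\zeta_2$ for $\zeta\in\W^0$.

For a Borel set $B\subset\W$, let $\Meas(B)$ be the Banach space of finite signed Radon measures on $\W$ concentrated on $B$. For $\nu\in\Meas(\W)$ define $\partial\nu\in\Lip_0(\M)^*$ by
\[
\partial\nu(u):=\int\Phi u\,\d\nu.
\]
If $w$ is a bounded Borel function on $\Z$, we abbreviate $(w\circ p_1)\nu$ to $w\nu$.

\begin{lemma}\label{le:deleeuw}
Every $\Lambda\in\Lip_0(\M)^*$ equals $\partial\nu$ for some $\nu\in\Meas(\W)$ with $\|\nu\|=\|\Lambda\|$. If $\Lambda$ annihilates the functions vanishing on $\M_R$, one can take $\nu\in\Meas(\W_R)$.
\end{lemma}
\begin{proof}
The map $\Phi:\Lip_0(\M)\to C(\W)$ is a linear isometry, so the first claim follows from the theorems of Hahn--Banach and Riesz. In the second case $\Lambda$ induces a functional of the same norm on $\Lip_0(\M_R)$, and we argue with $\Phi:\Lip_0(\M_R)\to C(\W_R)$.
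\end{proof}

If $\nu\in\Meas(\W^0)$, then by \eqref{eq:leibniz} the map $u\mapsto(p_1)_*(\Phi u\,\nu)$ is a derivation on $\LIP_b(\M)$, with values in the measures on $\Z$. We therefore think of the elements of $\Meas(\W^0)$ as derivations, each given together with a decomposition into elementary directions.

To each $\zeta\in\W_b$ we attach the function
\[
h_\zeta:\Y\to\R,\qquad h_\zeta(q):=\Phi e_q(\zeta).
\]
By \eqref{eq:quad} and \eqref{eq:incr},
\begin{equation}\label{eq:h}
\Lip(h_\zeta)\leq1\qquad\text{and}\qquad E_{\zeta_1}-E_{\zeta_2}=\ell(\zeta)\,h_\zeta.
\end{equation}
Hence \eqref{eq:stab} gives
\begin{equation}\label{eq:barlip}
\sfd\big(\Ba(\zeta_1,\varphi),\Ba(\zeta_2,\varphi)\big)\leq\ell(\zeta)\qquad\forall\zeta\in\W_b,\ \varphi\in\Conv.
\end{equation}

Let $\nu\in\Meas(\W_R)$. We apply Lemma \ref{le:meas} to the Radon measure $(p_1)_*|\nu|+(p_2)_*|\nu|$. It shows that the maps $\zeta\mapsto\Ba(\zeta_i,\varphi)$ are $|\nu|$-a.e.\ limits of Borel maps with finitely many values. Since $h_\zeta(q)$ is continuous in $\zeta$ and $1$-Lipschitz in $q$, the function $\zeta\mapsto h_\zeta(\Ba(\zeta_1,\varphi))$ is $|\nu|$-measurable as well.

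\subsection{An integration by parts formula}
The function $V(\cdot,\varphi)$ is only upper semicontinuous on $\Z_R$, so it is not an admissible test function for $\partial\nu$. We show that it can still be used as one.

\begin{proposition}[Integration by parts]\label{prop:ibp}
Let $\nu\in\Meas(\W_R)$ satisfy $\partial\nu=0$. Then for all $\varphi\in\Conv$ and $w\in\LIP_b(\M)$ we have
\begin{equation}\label{eq:ibp}
\begin{split}
\int_{\W^0}w(\zeta_1)\,h_\zeta\big(\Ba(\zeta_1,\varphi)\big)\,\d\nu
=&-\int_{\W^+}w(\zeta_1)\,\frac{V(\zeta_1,\varphi)-V(\zeta_2,\varphi)}{\ell(\zeta)}\,\d\nu\\
&-\int V(\zeta_2,\varphi)\,\Phi w(\zeta)\,\d\nu.
\end{split}
\end{equation}
The integrands are bounded on $\W_R$ in terms of $R$, $w$ and an upper bound for $\Lip(\varphi)$.
\end{proposition}
\begin{proof}
Let $R'$ be as in Lemma \ref{le:bar}(i). From $|\Phi e_q(x,y)|\leq\frac12(\sfd(x,q)+\sfd(y,q))$ we get
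\begin{equation}\label{eq:hbound}
|h_\zeta(q)|\leq R+R'\qquad\text{if }\zeta\in\W_R\text{ and }\sfd(q,o)\leq R'.
\end{equation}
Also, $-\Lip(\varphi)R'\leq V(\cdot,\varphi)\leq\frac12R^2$ on $\Z_R$. Together with \eqref{eq:value} and \eqref{eq:h}, these estimates prove the last claim.

Let $(q_j)$ and $V_k$ be given by Lemma \ref{le:meas} for the measure $(p_1)_*|\nu|+(p_2)_*|\nu|$. Each $V_k$ is the continuous extension of a Lipschitz function on $\M_R$. Since $\partial\nu=0$ and $\nu$ is concentrated on $\W_R$, the rule \eqref{eq:leibniz} yields
\begin{equation}\label{eq:ibpk}
\int w(\zeta_1)\,\Phi V_k(\zeta)\,\d\nu+\int V_k(\zeta_2)\,\Phi w(\zeta)\,\d\nu=0.
\end{equation}
Fix $k$. For $x\in\M_R$, choose $q(x)\in\{q_1,\ldots,q_k\}$ realizing $V_k(x)$. By minimality,
\[
h_{(x,y)}\big(q(x)\big)\leq\Phi V_k(x,y)\leq h_{(x,y)}\big(q(y)\big)\qquad\text{for all distinct }x,y\in\M_R.
\]
Let $\zeta\in\W_R$. The pair $(q(x),q(y))$ takes finitely many values, so it has a constant value $(q_k',q_k'')$ on some set belonging to the ultrafilter $\zeta$. Passing to the limit along $\zeta$, we find that $q_k'$ realizes $V_k(\zeta_1)$, that $q_k''$ realizes $V_k(\zeta_2)$, and that
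\begin{equation}\label{eq:sandwich}
h_\zeta(q_k')\leq\Phi V_k(\zeta)\leq h_\zeta(q_k'').
\end{equation}
Since $q_1=o$, both points lie within distance $R'$ of $o$. Thus $|\Phi V_k|\leq R+R'$ on $\W_R$, by \eqref{eq:hbound}. The functions $V_k$ are uniformly bounded too.

For $|\nu|$-a.e.\ $\zeta$ we have $V_k(\zeta_i)\to V(\zeta_i,\varphi)$ for $i=1,2$. Fix such a $\zeta$. If $\zeta\in\W^+$, then by \eqref{eq:incr}
\[
\Phi V_k(\zeta)\to\frac{V(\zeta_1,\varphi)-V(\zeta_2,\varphi)}{\ell(\zeta)}.
\]
If $\zeta\in\W^0$, then $\zeta_1=\zeta_2$, so both $q_k'$ and $q_k''$ converge to $\Ba(\zeta_1,\varphi)$ by Lemma \ref{le:meas}. In this case \eqref{eq:sandwich} gives $\Phi V_k(\zeta)\to h_\zeta(\Ba(\zeta_1,\varphi))$. Dominated convergence in \eqref{eq:ibpk} now proves \eqref{eq:ibp}.
\end{proof}

\section{The barycentric tangent bundle}\label{se:bundle}

In this section we attach Euclidean spaces to ideal points and turn derivations into sections. We first work with finitely many convex functions and then take an ultralimit.

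\subsection{The fibres}
Let $\alpha=\{\varphi_1,\ldots,\varphi_n\}$ be a finite non-empty subset of $\Conv$, with $n=n(\alpha)$ elements. For $s\in\R^n$ put $\varphi_s:=\sum_is_i\varphi_i$. This function is in $\DC$, and it is in $\Conv$ if $s\in(0,\infty)^n$. Fix a probability density $\rho=\rho_\alpha\in C_c^\infty((0,\infty)^n)$ such that
\begin{equation}\label{eq:rho}
\Lip(\varphi_s)\leq1/n\qquad\text{for all $s$ in the support of $\rho$.}
\end{equation}
For $\xi\in\Z_b$ consider the map
\[
\beta_\xi:(0,\infty)^n\to\Y,\qquad\beta_\xi(s):=\Ba(\xi,\varphi_s),
\]
which is Lipschitz by \eqref{eq:stab}. For a Lipschitz function $h:\Y\to\R$ and $\theta\in\R^n$ define
\[
A_\xi(h):=-\int h\big(\beta_\xi(s)\big)\,\nabla\rho(s)\,\d s\in\R^n,\qquad Q_\xi(\theta):=-\theta\cdot A_\xi(\varphi_\theta).
\]
Thus $A_\xi(h)$ is the average gradient of $h\circ\beta_\xi$, and $Q_\xi$ is a quadratic form on $\R^n$. The next lemma is the source of the Hilbert structure.

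\begin{lemma}[The scalar product on a fibre]\label{le:form}
For all $\xi\in\Z_b$, $\theta\in\R^n$ and Lipschitz $h:\Y\to\R$ we have
\begin{subequations}
\begin{gather}
0\leq Q_\xi(\theta)\leq\Lip(\varphi_\theta)^2,\label{eq:form1}\\
|\theta\cdot A_\xi(h)|^2\leq\Lip(h)^2\,Q_\xi(\theta).\label{eq:form2}
\end{gather}
\end{subequations}
\end{lemma}
\begin{proof}
Let $t>0$ be so small that $s+t\theta\in(0,\infty)^n$ for all $s$ in the support of $\rho$. Moving the difference quotient onto $\rho$ by a change of variable, we see that
\begin{equation}\label{eq:Alim}
\theta\cdot A_\xi(h)=\lim_{t\downarrow0}\int\frac{h(\beta_\xi(s+t\theta))-h(\beta_\xi(s))}{t}\,\rho(s)\,\d s.
\end{equation}
Put $v_t(s):=t^{-1}\sfd\big(\beta_\xi(s),\beta_\xi(s+t\theta)\big)$. Both parts of \eqref{eq:stab}, with $g=t\varphi_\theta$, give
\[
v_t(s)^2\leq-\frac{\varphi_\theta(\beta_\xi(s+t\theta))-\varphi_\theta(\beta_\xi(s))}{t}\leq\Lip(\varphi_\theta)\,v_t(s)\leq\Lip(\varphi_\theta)^2.
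\]
We integrate against $\rho$ and use \eqref{eq:Alim} with $h=\varphi_\theta$ to obtain
\[
0\leq\limsup_{t\downarrow0}\int v_t^2\rho\,\d s\leq Q_\xi(\theta)\leq\Lip(\varphi_\theta)^2.
\]
This proves \eqref{eq:form1}. The integral in \eqref{eq:Alim} is bounded in absolute value by $\Lip(h)\int v_t\rho\,\d s\leq\Lip(h)(\int v_t^2\rho\,\d s)^{1/2}$, and \eqref{eq:form2} follows.
\end{proof}

Let $S_\xi$ be the symmetric positive semidefinite matrix with $|S_\xi\theta|^2=Q_\xi(\theta)$ for all $\theta$. Its range, with the Euclidean norm of $\R^n$, is the fibre over $\xi$.

\begin{definition}[Gradients and directions]\label{def:grad}
If $f=\varphi_\theta$ and $\xi\in\Z_b$, we set $\nabla_\alpha f(\xi):=S_\xi\theta$. If $f\in\DC$ is not in the span of $\alpha$, we set $\nabla_\alpha f:=0$.

For $\zeta\in\W^0$, we let $j_\alpha(\zeta)$ be the unique vector in the range of $S_{\zeta_1}$ such that
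\begin{equation}\label{eq:j}
j_\alpha(\zeta)\cdot S_{\zeta_1}\theta=\theta\cdot A_{\zeta_1}(h_\zeta)\qquad\forall\theta\in\R^n.
\end{equation}
\end{definition}

By \eqref{eq:form1}, the vector $S_\xi\theta$ depends only on the function $\varphi_\theta$, so $\nabla_\alpha$ is well defined and linear on the span of $\alpha$. By \eqref{eq:form2} and \eqref{eq:h}, the right-hand side of \eqref{eq:j} is a linear function of $S_{\zeta_1}\theta$ of norm at most one. Hence $j_\alpha(\zeta)$ exists, and
\begin{equation}\label{eq:bounds}
|\nabla_\alpha f(\xi)|\leq\Lip(f),\qquad|j_\alpha(\zeta)|\leq1.
\end{equation}

These vectors are measurable with respect to every finite Radon measure concentrated on $\Z_b$ or $\W^0$, respectively. Indeed, it suffices to work on each $\Z_R$ and $\W_R$. There the maps $\xi\mapsto A_\xi(\varphi_i)$ and $\zeta\mapsto A_{\zeta_1}(h_\zeta)$ are pointwise limits of Riemann sums, which are measurable by Lemma \ref{le:meas} and the discussion after \eqref{eq:barlip}. The matrix $S_\xi$ is a continuous function of $Q_\xi$, and $j_\alpha(\zeta)=\lim_{k\to\infty}(S_{\zeta_1}+\frac1kI)^{-1}A_{\zeta_1}(h_\zeta)$.

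\begin{remark}{\rm
Suppose that $\Y$ is a Hilbert space, $o=0$ and $\varphi_i=\langle a_i,\cdot\rangle$. Then $\beta_\xi(s)=\Ba(\xi)-\sum_is_ia_i$ and $Q_\xi(\theta)=|\sum_i\theta_ia_i|^2$. The fibre is identified with the span of the $a_i$, and $\nabla_\alpha f$ with the usual gradient. The vector $j_\alpha(\zeta)$ is the orthogonal projection on this span of the weak limit of $(x-y)/|x-y|$ along $\zeta$.
\fr}\end{remark}

We also need the regularization
\[
f_\alpha(\xi):=\int f\big(\beta_\xi(s)\big)\rho(s)\,\d s,\qquad f\in\DC,\ \xi\in\Z_b.
\]

\begin{lemma}\label{le:reg}
Let $f=\varphi_\theta$, $\xi\in\Z_b$ and $\zeta\in\W_b$. Then
\begin{subequations}
\begin{gather}
|f_\alpha(\xi)-f(\Ba(\xi))|\leq\Lip(f)/n,\label{eq:reg1}\\
|f_\alpha(\zeta_1)-f_\alpha(\zeta_2)|\leq\Lip(f)\,\ell(\zeta),\label{eq:reg2}\\
f_\alpha(\xi)=-\int V(\xi,\varphi_s)\,\theta\cdot\nabla\rho(s)\,\d s.\label{eq:reg3}
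\end{gather}
\end{subequations}
\end{lemma}
\begin{proof}
The first estimate follows from \eqref{eq:stab} and \eqref{eq:rho}, and the second from \eqref{eq:barlip}. By \eqref{eq:value} and the continuity of $\beta_\xi$, the function $s\mapsto V(\xi,\varphi_s)$ is $C^1$ on $(0,\infty)^n$, with partial derivatives $\varphi_i(\beta_\xi(s))$. Its derivative in direction $\theta$ is thus $f(\beta_\xi(s))$. Integrating by parts in $s$ gives \eqref{eq:reg3}.
\end{proof}

\subsection{From derivations to sections}
Order the finite non-empty subsets $\alpha$ of $\Conv$ by inclusion. Fix an ultrafilter $\omega$ on this directed set which contains all its tails. Then $n(\alpha)\to\infty$ along $\omega$, and each $f\in\DC$ lies in the span of $\alpha$ for all large $\alpha$. For $\nu\in\Meas(\W^0)$ we define
\begin{equation}\label{eq:D}
D\nu(f):=\lim_{\alpha,\omega}\int j_\alpha(\zeta)\cdot\nabla_\alpha f(\zeta_1)\,\d\nu(\zeta),\qquad f\in\DC.
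\end{equation}
By \eqref{eq:bounds}, $D:\Meas(\W^0)\to\DC^*$ is a linear operator of norm at most one. We now show that it factors, fibrewise, through a Hilbert space.

Let $\mu$ be a Radon probability measure on $\Z$ concentrated on $\Z_b$. Let $\mathscr H_\mu$ be the ultraproduct along $\omega$ of the Hilbert spaces $L^2(\mu;\R^{n(\alpha)})$. It is a Hilbert space, whose elements are classes $[v_\alpha]$ of bounded families, with
\[
\big\langle[v_\alpha],[v'_\alpha]\big\rangle=\lim_{\alpha,\omega}\int v_\alpha\cdot v'_\alpha\,\d\mu.
\]
The algebra $L^\infty(\mu)$ acts on $\mathscr H_\mu$ by the bounded self-adjoint operators $w[v_\alpha]:=[wv_\alpha]$. The formula $\nabla f:=[\nabla_\alpha f]$ defines a linear map $\nabla:\DC\to\mathscr H_\mu$.

Let $\Meas_\mu$ be the closed subspace of those $\nu\in\Meas(\W^0)$ for which $(p_1)_*|\nu|\ll\mu$, and denote the density by $G_\nu$. The measures with $G_\nu\in L^\infty(\mu)$ form a linear subspace $\Meas_\mu^\infty$. It is dense in $\Meas_\mu$, since $\chi_{\{G_\nu\leq k\}}\nu\to\nu$. For $\nu\in\Meas_\mu^\infty$ we put
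\begin{equation}\label{eq:J}
J_\alpha\nu:=\frac{\d\,(p_1)_*(j_\alpha\nu)}{\d\mu},\qquad J\nu:=[J_\alpha\nu]\in\mathscr H_\mu.
\end{equation}
When $\nu\geq0$, the section $J_\alpha\nu$ is $G_\nu$ times the conditional expectation of $j_\alpha$ given $p_1$. In other words, it is the density times the barycenter of the directions lying over a point. This is the recipe of \cite[Theorem 6.2]{DGPS}, with our fibres in place of the tangent cones.

\begin{proposition}[Derivations as sections]\label{prop:J}
The map $J:\Meas_\mu^\infty\to\mathscr H_\mu$ is linear. For $\nu\in\Meas_\mu^\infty$, $f\in\DC$ and $w\in L^\infty(\mu)$ we have
\begin{gather}
\|wJ\nu\|\leq\|wG_\nu\|_{L^2(\mu)},\qquad\|w\nabla f\|\leq\Lip(f)\,\|w\|_{L^2(\mu)},\label{eq:Jbounds}\\
\langle J\nu,w\nabla f\rangle=D(w\nu)(f).\label{eq:pairing}
\end{gather}
\end{proposition}
\begin{proof}
Linearity is clear. By \eqref{eq:bounds}, the variation of the vector measure $(p_1)_*(j_\alpha\nu)$ is at most $G_\nu\mu$. Hence $|J_\alpha\nu|\leq G_\nu$ and $|\nabla_\alpha f|\leq\Lip(f)$ hold $\mu$-a.e.\ for each $\alpha$, which gives \eqref{eq:Jbounds}. By the definition of push-forward,
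\[
\int w\,J_\alpha\nu\cdot\nabla_\alpha f\,\d\mu=\int w(\zeta_1)\,j_\alpha(\zeta)\cdot\nabla_\alpha f(\zeta_1)\,\d\nu(\zeta),
\]
and \eqref{eq:pairing} is the limit of this identity along $\omega$.
\end{proof}

\section{Proof of the main result for functionals with bounded support}\label{se:bounded}

In general $D\nu$ does not belong to $\F(\M)$: for instance, in $\R^n$ it may differentiate at a single point. We single out the derivations for which this does not happen, even after localization.

\begin{definition}[Tangent derivations]
A measure $\nu\in\Meas(\W^0)$ is \emph{tangent} if $D(w\nu)\in\F(\M)$ for every bounded Borel function $w$ on $\Z$.
\end{definition}

\begin{theorem}[Projection on the tangent part]\label{thm:T}
There is a linear operator $T:\Meas(\W^0)\to\F(\M)$ of norm at most one such that $T\nu=D\nu$ for every tangent $\nu$.
\end{theorem}
\begin{proof}\ \\
\noindent{\sc A fixed reference measure.} Let $\mu$ be as in Section \ref{se:bundle}. Let $\mathscr N_\mu$ be the set of $v\in\mathscr H_\mu$ such that, for every $w\in L^\infty(\mu)$, the functional
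\[
\DC\ni f\longmapsto\langle v,w\nabla f\rangle
\]
belongs to $\F(\M)$. By \eqref{eq:Jbounds} and Lemma \ref{le:norming}, $\mathscr N_\mu$ is a closed linear subspace. It is invariant under $L^\infty(\mu)$, which acts by self-adjoint operators. Therefore the orthogonal projection $\Pi$ on $\mathscr N_\mu$ commutes with this action.

For $\nu\in\Meas_\mu^\infty$ define
\[
T_\mu\nu(f):=\langle\Pi J\nu,\nabla f\rangle,\qquad f\in\DC.
\]
Then $T_\mu$ is linear and takes values in $\F(\M)$. To estimate it, let $\eps>0$ and $w:=(G_\nu+\eps)^{1/2}$. Both $w$ and $w^{-1}$ are bounded, and $w^{-1}G_\nu\leq w$. Thus \eqref{eq:Jbounds} gives
\[
|T_\mu\nu(f)|=\big|\big\langle\Pi(w^{-1}J\nu),w\nabla f\big\rangle\big|\leq\Lip(f)\,\|w\|_{L^2(\mu)}^2=\Lip(f)\,(\|\nu\|+\eps).
\]
Letting $\eps\downarrow0$ and using Lemma \ref{le:norming}, we see that $T_\mu$ extends to an operator $\Meas_\mu\to\F(\M)$ of norm at most one.

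If $\nu\in\Meas_\mu^\infty$ is tangent, then $J\nu\in\mathscr N_\mu$ by \eqref{eq:pairing}, and so $T_\mu\nu=D\nu$. A general tangent $\nu\in\Meas_\mu$ is the limit of the tangent measures $\chi_{\{G_\nu\leq k\}}\nu$. Hence the same identity holds for it.

\noindent{\sc All reference measures.} By Zorn's lemma, choose a maximal family $(\mu_i)_{i\in I}$ of mutually singular Radon probability measures concentrated on $\Z_b$. Elements of distinct spaces $\Meas_{\mu_i}$ are mutually singular.

Let $\nu\in\Meas(\W^0)$, and let $\sigma_i$ be the part of $(p_1)_*|\nu|$ which is absolutely continuous with respect to $\mu_i$. Only countably many $\sigma_i$ are non-zero, and these are concentrated on pairwise disjoint Borel sets $B_i$. By maximality, $(p_1)_*|\nu|=\sum_i\sigma_i$. Hence
\[
\nu=\sum_i\nu_i,\qquad\nu_i:=\chi_{B_i}\nu\in\Meas_{\mu_i},\qquad\|\nu\|=\sum_i\|\nu_i\|.
\]
This shows that $\Meas(\W^0)$ is the $\ell^1$-direct sum of the spaces $\Meas_{\mu_i}$. So $T\nu:=\sum_iT_{\mu_i}\nu_i$ defines a linear operator of norm at most one. If $\nu$ is tangent, then so is each $\nu_i$, and $T\nu=\sum_iD\nu_i=D\nu$.
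\end{proof}

From now on $\M$ is assumed to be $\Delta$-closed. By Remark \ref{rmk:delta} and \eqref{eq:barlip},
\[
\mm_\zeta:=\frac{\delta(\Ba(\zeta_1))-\delta(\Ba(\zeta_2))}{\ell(\zeta)},\qquad\zeta\in\W^+,
\]
is an element of the unit ball of $\F(\M)$. For every $\nu\in\Meas(\W_R)$, the maps $\zeta\mapsto\mm_\zeta$ and $\zeta\mapsto\delta(\Ba(\zeta_2))$ are bounded and strongly measurable on $\W_R\cap\W^+$ and $\W_R$, respectively, by Lemmas \ref{le:bar} and \ref{le:meas}. Thus they are Bochner integrable in $\F(\M)$.

\begin{proposition}[Cycles are tangent]\label{prop:cycles}
Let $\nu\in\Meas(\W_R)$ satisfy $\partial\nu=0$, and let $\nu^0$ be its restriction to $\W^0$. Then $\nu^0$ is tangent and
\begin{equation}\label{eq:cycle}
D\nu^0=-\int_{\W^+}\mm_\zeta\,\d\nu.
\end{equation}
\end{proposition}
\begin{proof}
Fix $w\in\LIP_b(\M)$ and $f\in\DC$. Let $\alpha$ be so large that $f=\varphi_\theta$ for some $\theta\in\R^{n(\alpha)}$. Write \eqref{eq:ibp} for $\varphi=\varphi_s$, multiply by $-\theta\cdot\nabla\rho_\alpha(s)$ and integrate in $s$. The integrands are bounded, measurable in $\zeta$ and continuous in $s$, so Fubini's theorem applies. Using \eqref{eq:j} on the left and \eqref{eq:reg3} on the right, we obtain
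\[
\int_{\W^0}w(\zeta_1)\,j_\alpha(\zeta)\cdot\nabla_\alpha f(\zeta_1)\,\d\nu
=-\int_{\W^+}w(\zeta_1)\,\frac{f_\alpha(\zeta_1)-f_\alpha(\zeta_2)}{\ell(\zeta)}\,\d\nu-\int f_\alpha(\zeta_2)\,\Phi w(\zeta)\,\d\nu.
\]
We take the limit along $\omega$. By \eqref{eq:reg1}, $f_\alpha\to f\circ\Ba$ uniformly on $\Z_b$. This settles the last integral and, for each $r>0$, the part of the middle one over $\{\ell\geq r\}$. By \eqref{eq:reg2}, the remaining part is at most $\|w\|_\infty\Lip(f)\,|\nu|(\{0<\ell<r\})$ in absolute value. This bound is independent of $\alpha$ and tends to zero with $r$. As $f$ was arbitrary, we conclude that
\[
D(w\nu^0)=-\int_{\W^+}w(\zeta_1)\,\mm_\zeta\,\d\nu-\int\Phi w(\zeta)\,\delta(\Ba(\zeta_2))\,\d\nu\qquad\text{in }\DC^*.
\]
The choice $w=1$ gives \eqref{eq:cycle}. Moreover, the right-hand side belongs to $\F(\M)$ for every $w\in\LIP_b(\M)$.

Now $\LIP_b(\M)$ is dense in $C(\Z)$, hence in $L^1((p_1)_*|\nu|)$. The map $w\mapsto D(w\nu^0)$ is continuous from the latter space to $\DC^*$, and $\F(\M)$ is closed in $\DC^*$. Hence $D(w\nu^0)\in\F(\M)$ for every bounded Borel $w$.
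\end{proof}

We say that $\Lambda\in\Lip_0(\M)^*$ has \emph{bounded support} if, for some $R$, it annihilates all functions vanishing on $\M_R$. Let $\mathscr B\subset\Lip_0(\M)^*$ be the norm closure of the space of such functionals. It contains $\F(\M)$.

\begin{corollary}\label{cor:bounded}
There is a linear projection $P_0$ of norm one from $\mathscr B$ onto $\F(\M)$.
\end{corollary}
\begin{proof}
Let $\Lambda$ have bounded support. By Lemma \ref{le:deleeuw} we can write $\Lambda=\partial\nu$ with $\nu\in\Meas(\W_R)$ for some $R$. Set
\[
P_0\Lambda:=T\nu^0+\int_{\W^+}\mm_\zeta\,\d\nu\in\F(\M).
\]
The right-hand side is linear in $\nu$. By Theorem \ref{thm:T} and Proposition \ref{prop:cycles}, it vanishes when $\partial\nu=0$. Hence $P_0\Lambda$ does not depend on the choice of $\nu$, and it is linear in $\Lambda$. Choosing $\nu$ with $\|\nu\|=\|\Lambda\|$, we get
\[
\|P_0\Lambda\|\leq|\nu|(\W^0)+|\nu|(\W^+)=\|\Lambda\|.
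\]
Thus $P_0$ extends to $\mathscr B$ with norm at most one.

If $x\in\M\setminus\{o\}$, then $\delta(x)=\partial\nu$, where $\nu$ is $\sfd(x,o)$ times the Dirac mass at $(x,o)\in\W^+$. Since $\Ba$ fixes the points of $\M$, this gives $P_0\delta(x)=\delta(x)$. So $P_0$ is the identity on $\F(\M)$.
\end{proof}

\section{The general case}\label{se:general}

It remains to discard the part of a functional which lives at infinity. This is a known decomposition \cite{AP2}; we include the short argument.

\begin{lemma}\label{le:infinity}
There is a linear operator $L:\Lip_0(\M)^*\to\mathscr B$ of norm at most one which is the identity on $\F(\M)$.
\end{lemma}
\begin{proof}
Let $u\in\Lip_0(\M)$ be $1$-Lipschitz. For $R\in\N$ put
\[
c_R:=(2R-\sfd(\cdot,o))^+,\qquad u_R:=\max\{-c_R,\min\{u,c_R\}\}.
\]
Then $u_R$ is $1$-Lipschitz, equals $u$ on $\M_R$, vanishes outside $\M_{2R}$, and is bounded by $2R$. If $r>2R$ and one of $x,y$ lies outside $\M_r$, then $|\Phi u_R(x,y)|\leq2R/(r-2R)$. Hence $\Phi u_R=0$ on $\W\setminus\W_b$. On $\W_b$ we have $\Phi u_R\to\Phi u$ pointwise and boundedly. Therefore, whenever $\Lambda=\partial\nu$,
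\[
\lim_{R\to\infty}\Lambda(u_R)=\int_{\W_b}\Phi u\,\d\nu.
\]
It follows that $L\Lambda:=\partial(\nu|_{\W_b})$ depends only on $\Lambda$, and that $L\delta(x)=\delta(x)$ for all $x\in\M$. The operator $L$ is linear, and it has norm at most one by Lemma \ref{le:deleeuw}. Finally, $L\Lambda$ is the norm limit of the functionals $\partial(\nu|_{\W_R})$, which have bounded support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The case of a single point is trivial. Otherwise, by Corollary \ref{cor:bounded} and Lemma \ref{le:infinity}, $P_0\circ L$ is a norm-one projection from $\Lip_0(\M)^*=\F(\M)^{**}$ onto $\F(\M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A metric space and its completion have the same free space, and the completion of a $\Cat0$ space is $\Cat0$ \cite[Corollary II.3.11]{BH}. So we may assume that $\Y$ is complete and apply Theorem \ref{main2} with $\M=\Y$.
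\end{proof}

We record two consequences. For subsets of Hilbert spaces, the first one follows from the weak sequential completeness proved in \cite{KP}.

\begin{corollary}
If a metric space $\X$ admits a bi-Lipschitz embedding into a $\Cat0$ space, then $\F(\X)$ contains no isomorphic copy of $c_0$.
\end{corollary}
\begin{proof}
We may assume that $\X$ is a subset of a complete $\Cat0$ space. A copy of $c_0$ in $\F(\X)$ would lie in the free space over a countable subset of $\X$. The closed convex hull $\Y$ of this subset is a separable $\Cat0$ space \cite[Lemma 2.4]{DGPS}. By Sobczyk's theorem the copy would be complemented in the separable space $\F(\Y)$. By Theorem \ref{main}, $c_0$ would then be complemented in its bidual $\ell_\infty$, contradicting Phillips' theorem.
\end{proof}

\begin{corollary}[From scalar to vector-valued extensions]
Let $\X$ be a metric space, and let $\Y\subset\X$ contain the base point and be $\Cat0$ for the induced distance. Suppose that there is a linear extension operator $\mathcal E:\Lip_0(\Y)\to\Lip_0(\X)$ of norm $\lambda$. Then there is a weak$^*$ continuous one of norm at most $\lambda$. Moreover, every $1$-Lipschitz map from $\Y$ to any Banach space has a $\lambda$-Lipschitz extension to $\X$.
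\end{corollary}
\begin{proof}
Let $P$ be the projection given by Theorem \ref{main}. The restriction of $P\mathcal E^*$ to $\F(\X)$ is a projection onto $\F(\Y)$ of norm at most $\lambda$. Its adjoint is the required operator. A $1$-Lipschitz Banach-valued map $u$ on $\Y$ with $u(o)=0$ has the form $\hat u\circ\delta$, where $\hat u$ is linear on $\F(\Y)$ and $\|\hat u\|\leq1$ \cite{GK}. Then $x\mapsto\hat u(P\mathcal E^*\delta(x))$ extends $u$.
\end{proof}

\section{The case $\kappa>0$}\label{se:positive}

For $\kappa\leq0$ every $\Cat\kappa$ space is $\Cat0$, so Theorem \ref{main} applies. Now fix $\kappa>0$ and put $r:=\pi/\sqrt\kappa$. Consider a geodesic metric graph without loops or multiple edges, all of whose edges have length at least $r$. Such a graph is complete. It is locally a tree, hence locally $\Cat0$. It is also $\Cat\kappa$, because its cycles have length at least $2r$ \cite[Example II.1.15]{BH}. Both examples below are graphs of this kind.

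\begin{proposition}[No projection of norm one]\label{prop:half}
There is a complete separable $\Cat\kappa$ space $\X$, which is locally $\Cat0$, such that every projection from $\F(\X)^{**}$ onto $\F(\X)$ has norm at least $2$.
\end{proposition}
\begin{proof}
Take vertices $a_i$ and $c_k$ for $i,k\geq1$, and join $a_i$ to $c_k$ by an edge of length $r$ when $i\leq k$. Let $a_1$ be the base point. We have $\sfd(a_i,a_j)=2r$ for $i\neq j$, and $\sfd(a_i,c_k)=3r$ for $i>k$.

Let $P$ be a projection and let $\Lambda\in\F(\X)^{**}$ be a weak$^*$ cluster point of $(\delta(c_k))$. For every $i$ we have $\|\Lambda-\delta(a_i)\|\leq r$, and hence $\|P\Lambda-\delta(a_i)\|\leq r\|P\|$.

For $i\geq2$, the function $u_i:=(2r-\sfd(a_i,\cdot))^+$ is in the unit ball of $\Lip_0(\X)$. It vanishes on the edges ending at $c_k$ when $i>k$, so $u_i\to0$ pointwise. Since $P\Lambda\in\F(\X)$, it follows that $P\Lambda(u_i)\to0$. But $u_i(a_i)=2r$, and therefore $\|P\|\geq2$.
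\end{proof}

The last statement is the only one in this paper that depends on the preprint \cite{OAI}. We use its main result: there is a countable uniformly discrete metric space $\M$ such that $\F(\M)$ has the approximation property but fails the bounded approximation property.

\begin{proposition}[No bounded projection]
There is a complete separable $\Cat\kappa$ space $\X$, which is locally $\Cat0$, such that $\F(\X)$ is not complemented in its bidual.
\end{proposition}
\begin{proof}
Let $\M$ be as above, rescaled so that distinct points are at distance at least $r$. Since $\M$ is uniformly discrete, $\F(\M)$ has the Radon--Nikod\'ym property \cite[Proposition 4.4]{Kalton}.

A classical argument of Grothendieck shows that $\F(\M)$ is not complemented in its bidual; see \cite[Chapters VI and VIII]{DU} for the facts used. Suppose it is $\lambda$-complemented, and let $U$ be a finite-rank operator on $\F(\M)$. By the approximation property, $|{\rm tr}\,U|$ is at most the nuclear norm of $U$. By the Radon--Nikod\'ym property, this norm equals the Pietsch integral norm. By complementation, the latter is at most $\lambda$ times the integral norm. Thus
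\[
|{\rm tr}\,U|\leq\lambda\sup\big\{|{\rm tr}(SU)|\ :\ S\text{ of finite rank},\ \|S\|\leq1\big\}.
\]
By the Hahn--Banach theorem, the identity is then in the strong operator closure of the finite-rank operators of norm at most $\lambda$. This is the bounded approximation property, a contradiction.

Let $\X$ be the metric graph obtained by joining any two distinct points $x,y\in\M$ by an edge of length $\sfd(x,y)$. It is geodesic and contains $\M$ isometrically. Extending $\delta:\M\to\F(\M)$ affinely on each edge gives a $1$-Lipschitz map $\X\to\F(\M)$. Its linearization is a projection of $\F(\X)$ onto $\F(\M)$. Complementation in the bidual passes to complemented subspaces, so $\F(\X)$ is not complemented in its bidual.
\end{proof}

\end{document}
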